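\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{{\mathbb{E}}} \def\N{{\mathbb{N}}} \def\P{{\mathbb{P}}}
\def\cG{{\mathcal{G}}} \def\cM{{\mathcal{M}}}
\def\cR{{\mathcal{R}}} \def\cS{{\mathcal{S}}}
\newcommand\dom{\operatorname{dom}}
\newcommand\id{\operatorname{id}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}
\title{A short proof of the existence of the co-spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abert, Fraczyk and Hayes showed that a symmetric random walk on a measure-preserving equivalence relation returns to a class of a subrelation with a well-defined exponent, the co-spectral radius. They deduced this from a limit theorem for symmetric kernels, proved by their 2--3 method. We give a short proof of that limit theorem, by applying the Schur test to a running minimum. One of the original hypotheses turns out to be unnecessary. The Schur test also identifies the co-spectral radius with an operator norm, and shows that it is constant for ergodic and for normal subrelations of an ergodic relation.
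\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group and let $(g_n)$ be a random walk on $\Gamma$ started at the identity. In this introduction the step distribution is symmetric, has generating support, and gives positive mass to the identity. The basic example is the lazy walk on a Cayley graph. A sparse set $C\subseteq\Gamma$ can be measured by the exponential rate at which $\P(g_n\in C)$ decays, provided there is such a rate.

For a subgroup the probabilities are supermultiplicative, so the rate exists by Fekete's lemma. It is the spectral radius of the walk on the coset space, whose study goes back to Kesten \cite{Kesten}. A percolation cluster is homogeneous only in distribution, and that argument does not apply. Abert, Fraczyk and Hayes \cite{AFH} proved that the rate exists all the same. This paper gives simpler proofs of the four theorems below, all of which are due to them.

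\begin{thm}\label{thm:perc}
For an invariant site or bond percolation on a Cayley graph of $\Gamma$, in particular for an i.i.d.\ one, almost surely $\lim_{n\to\infty}\P(g_n\in C)^{1/n}$ exists for all clusters $C$.
\end{thm}

The natural setting for this statement is measured group theory. There the partition of $\Gamma$ into clusters becomes a partition of each orbit of an action into the classes of a subrelation.

\begin{thm}\label{thm:sub}
Let $\cR$ be the orbit relation of a measure-preserving action of $\Gamma$ on a standard probability space $(X,\mu)$, and let $\cS$ be a subrelation. For almost every $y\in X$ and all $x\in\Gamma y$, the limit
\[\rho^{\cS}(y)=\lim_{n\to\infty}\P(g_nx\in[y]_{\cS})^{1/n}\]
exists and does not depend on $x$. The function $\rho^{\cS}$ is essentially constant if $\cS$ is ergodic, or if $\cS$ is normal and $\cR$ is ergodic.
\end{thm}

The number $\rho^{\cS}(y)$ is the \emph{co-spectral radius} of the class of $y$. Theorem \ref{thm:cs} gives the full statement, which needs neither a group nor laziness, and which expresses $\|\rho^{\cS}\|_\infty$ as the norm of a Markov operator. The main difficulty is the existence of the limit. It comes from the following general theorem.

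\begin{thm}\label{thm:main}
Let $\cR$ be a discrete measure-preserving equivalence relation on a standard probability space $(X,\mu)$, and let $\pi\colon X\to(0,\infty)$ be integrable. Let $f_k\colon\cR\to[0,\infty]$, $k\in\N$, be measurable, and put $F_k(x)=\sum_{y\in[x]_{\cR}}f_k(x,y)$. Assume that for all $k,n\in\N$, almost everywhere,
\begin{enumerate}[(a)]
\item $\pi(x)f_k(x,y)=\pi(y)f_k(y,x)$,
\item $\sum_{y\in[x]_{\cR}}f_k(x,y)F_n(y)\le F_{k+n}(x)$,
\item $0<F_k(x)<\infty$.
\end{enumerate}
Then $\widetilde f(x)=\lim_{k\to\infty}F_k(x)^{1/k}$ exists in $(0,\infty]$ for almost every $x$. Moreover,
\begin{enumerate}[(i)]
\item $\displaystyle\int\pi\,F_k\,\widetilde f^{\,-k}\,d\mu\le\int\pi\,d\mu$ for all $k\in\N$,
\item $\displaystyle\lim_{k\to\infty}\Big(\int\pi F_k\,d\mu\Big)^{1/k}=\|\widetilde f\|_\infty$.
\end{enumerate}
\end{thm}

This is \cite[Theorems 1.3 and 3.6]{AFH} with one hypothesis removed.\footnote{Numbering refers to the arXiv version of \cite{AFH}. We take (a) from Theorem 3.6, the statement proved there. In their Theorem 1.3 the two values of $\pi$ appear interchanged.} There it is also assumed that $F_{l+k}\ge D^lF_k$ for some measurable $D>0$ and all $k,l$.

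The only earlier proof we know is the \emph{2--3 method} of \cite{AFH}. It also appears, for percolation on trees, in \cite{AFHGrowth}, and later work on the co-spectral radius \cite{Hayes} quotes the result. The method compares $F_{2k}$ with $F_k^2$ and $F_{3k}$ with $F_k^3$ through two mass transports. It iterates these comparisons along the times $2^p3^qk$ and sums the errors. It then reaches all other times using the extra hypothesis and the density of the numbers $2^p3^q$ on the logarithmic scale. Inequality (i) is derived afterwards.

We prove (i) first, with the lower limit in place of $\widetilde f$. This takes one mass transport and no iteration, and convergence follows at once.

\subsection{The running minimum and walk growth}
The idea is easiest to see in the following application.

\begin{thm}\label{thm:walks}
Let $(\cG,o)$ be a connected unimodular random rooted graph of degree at most $d$, and let $w_n(o)$ count the walks of length $n$ from $o$. Then $\lim_{n\to\infty}w_n(o)^{1/n}$ exists almost surely. Let $\eta$ be the law of $(\cG,o)$ on the space $\cM_d$ of rooted graphs of degree at most $d$. The operator
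\[(Av)(G,o)=\sum_{z\sim o}v(G,z)\]
on $L^2(\cM_d,\eta)$ is self-adjoint, and if $\eta$ is ergodic then the limit equals $\|A\|$.
\end{thm}

Suppose that $\liminf w_n^{1/n}<t$ almost surely, and consider
\[h_N=\min_{1\le n\le N}t^{-n}w_n.\]
Since $A^kw_n=w_{n+k}$, we have $A^kh_N\le t^kh_N$ at each vertex where the minimum is attained at a time later than $k$. The hypothesis on the lower limit says that every vertex has this property once $N$ is large. The Schur test turns these pointwise inequalities into $\E[w_k(o)]\le t^k$. By Borel--Cantelli, $\limsup w_k^{1/k}\le t$, so the upper and lower limits agree.

The ingredients are old. The test goes back to Schur \cite{Schur}. A minimum of iterates is used to build super-eigenvectors by Gaubert and Gunawardena \cite[Lemma 2]{GG}, who deduce that some coordinate of the orbit of a monotone homogeneous map in finite dimension has a growth rate. Cutting a running extremum off at time $N$, and integrating over the set where it behaves well, is the pattern of Garsia's proof of the maximal ergodic theorem \cite{Garsia}. Our use of Green functions as superharmonic functions is standard, see \cite[Section 7]{Woess}. From \cite{AFH} we take the statements, the form of inequality (i), and the device of summing against $k^{-2}$. What is new here, as far as we know, is the combination in Lemma \ref{lem:min} and the resulting proofs. They use no result of \cite{AFH}.

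\subsection{Outline of the paper}
Section \ref{sec:background} fixes notation and encodes percolation by a subrelation. In Section \ref{sec:cs} we state the full theorem on the co-spectral radius. The whole proof of Theorem \ref{thm:main} is in Section \ref{sec:min}, which can be read independently of the rest of Section \ref{sec:cs}. Section \ref{sec:norm} treats the operator norm, and Section \ref{sec:normal} treats constancy. The applications to percolation and walk growth are in Section \ref{sec:applications}.

\section{Background and notation}\label{sec:background}

We write $\N=\{1,2,\dots\}$ and use the conventions $0\cdot\infty=0$, $1/\infty=0$ and $1/0=\infty$. Let $(X,\mu)$ be a standard probability space. A Borel equivalence relation $\cR$ on $X$ is \emph{discrete} if its classes $[x]_{\cR}$ are countable. It is \emph{measure-preserving} if the \emph{mass transport principle}
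\[\int\sum_{y\in[x]_{\cR}}a(x,y)\,d\mu(x)=\int\sum_{y\in[x]_{\cR}}a(y,x)\,d\mu(x)\]
holds for all Borel $a\colon\cR\to[0,\infty]$. Null sets in $\cR$ refer to the measure defined by either side. Such sums are measurable because a discrete relation is the orbit relation of a countable group of Borel automorphisms \cite[Theorem 1]{FM}. The relation is \emph{ergodic} if each measurable union of classes is null or conull.

By mass transport, the union of the classes meeting a null set is null. So, given countably many measurable maps and almost sure conditions, we may delete a null union of classes and assume that the maps are Borel and the conditions hold everywhere. We do this without further comment.

A \emph{subrelation} $\cS\le\cR$ is a Borel equivalence relation on $X$ contained in $\cR$. The set of $\cS$-classes inside $[x]_{\cR}$ is denoted $[x]_{\cR}/\cS$. The \emph{full group} $[\cR]$ consists of the Borel automorphisms $\gamma$ of $X$ with $\gamma x\in[x]_{\cR}$, modulo null sets. They preserve $\mu$. A countably supported probability measure $\nu$ on $[\cR]$ is \emph{symmetric} if $\nu(\gamma)=\nu(\gamma^{-1})$ for all $\gamma$. It \emph{generates} $\cR$ if the orbits of the group generated by its support are almost surely the $\cR$-classes.

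\subsection{From percolation to equivalence relations}\label{sec:translation}
We recall a standard construction, see \cite[Example 9.9]{AL}. Take a percolation on a Cayley graph of $\Gamma$ that is invariant under left translations. In site percolation, regard closed vertices as one-point clusters. Give the vertices independent uniform labels from $[0,1]$, and let $(X,\mu)$ be the space of labelled configurations. The labels make the action of $\Gamma$ essentially free. Let $\cR$ be its orbit relation, and set
\[\cS=\{(x,g^{-1}x): g\text{ is in the cluster of the identity in }x\}.\]
Then $(g^{-1}x,h^{-1}x)\in\cS$ exactly when $g$ and $h$ are in one cluster of $x$. Hence $\cS$ is a subrelation, and the bijection $g\mapsto g^{-1}x$ from $\Gamma$ to $[x]_{\cR}$ carries clusters to $\cS$-classes.

\section{Existence of the co-spectral radius}\label{sec:cs}

Fix $\cS\le\cR$ and a symmetric, countably supported probability measure $\nu$ on $[\cR]$ that generates $\cR$. The associated walk has transition probabilities $p(x,y)=\nu(\{\gamma:\gamma x=y\})$. It is symmetric, and irreducible on each $\cR$-class. Write $p_n(x,y)$ for the $n$-step probabilities and $p_n(x,C)=\sum_{y\in C}p_n(x,y)$. The Markov property gives
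\begin{equation}\label{eq:markov}
p_l(y,x)\,p_n(x,C)\le\sum_{z}p_l(y,z)\,p_n(z,C)=p_{l+n}(y,C).
\end{equation}

As in \cite{AFH}, let $L^2(\cR/\cS)$ be the Hilbert space of complex functions $\xi(x,c)$, for $x\in X$ and $c\in[x]_{\cR}/\cS$, such that $x\mapsto\xi(x,[\gamma x]_{\cS})$ is measurable for each $\gamma\in[\cR]$ and
\[\|\xi\|^2=\int\sum_{c\in[x]_{\cR}/\cS}|\xi(x,c)|^2\,d\mu(x)<\infty.\]
Sums over $c$ are measurable: enumerate a countable group $\{\gamma_i\}$ generating $\cR$, and count each class $[\gamma_ix]_{\cS}$ at its first occurrence. The formula $(\lambda_{\cS}(\gamma)\xi)(x,c)=\xi(\gamma^{-1}x,c)$ defines a unitary representation of $[\cR]$. The Markov operator $\lambda_{\cS}(\nu)=\sum_\gamma\nu(\gamma)\lambda_{\cS}(\gamma)$ is therefore a self-adjoint contraction, and
\[(\lambda_{\cS}(\nu)\xi)(x,c)=\sum_yp(x,y)\,\xi(y,c).\]

\begin{thm}[{\cite[Theorem 3.2]{AFH}}]\label{thm:cs}
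In this setting the following hold.
\begin{enumerate}[(i)]
\item The limit $\rho(\cR/\cS,\nu)=\lim_{n\to\infty}\big(\int p_{2n}(x,[x]_{\cS})\,d\mu(x)\big)^{1/2n}$ exists and equals $\|\lambda_{\cS}(\nu)\|$.
\item The limit $\rho^{\cS}(x)=\lim_{n\to\infty}p_{2n}(x,[x]_{\cS})^{1/2n}$ exists almost everywhere, and $\|\rho^{\cS}\|_\infty=\rho(\cR/\cS,\nu)$.
\item The function $\rho^{\cS}$ is essentially constant if $\cS$ is ergodic, or if $\cS$ is normal and $\cR$ is ergodic, or if the partial one-sided normalizers of $\cS$ act ergodically (see Definition \ref{def:normal}).
\end{enumerate}
\end{thm}

\subsection{The running minimum and the proof of Theorem \ref{thm:main}}\label{sec:min}
Let $\pi\colon X\to(0,\infty)$ be integrable and put $dm=\pi\,d\mu$. In the next two lemmas, $f\colon\cR\to[0,\infty]$ is measurable and \emph{$\pi$-symmetric}, meaning that $\pi(x)f(x,y)=\pi(y)f(y,x)$. For $u\ge0$ we write
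\[Tu(x)=\sum_{y\in[x]_{\cR}}f(x,y)u(y).\]
Neither lemma uses the normalization $\mu(X)=1$, so both apply to the restriction of $\cR$ to any measurable set.

\begin{lem}[Schur test]\label{lem:schur}
For measurable $v\colon X\to[0,\infty)$ and $h\colon X\to(0,\infty)$,
\[\int v\,Tv\,dm\le\int v^2\,\frac{Th}{h}\,dm.\]
\end{lem}

\begin{proof}
Multiply the inequality
\begin{equation}\label{eq:amgm}
2v(x)v(y)\le v(x)^2\frac{h(y)}{h(x)}+v(y)^2\frac{h(x)}{h(y)}
\end{equation}
by $\pi(x)f(x,y)$, sum over $y$ and integrate against $\mu$. By $\pi$-symmetry and mass transport, the two terms on the right contribute equally.
\end{proof}

\begin{lem}\label{lem:min}
Let $k\in\N$, and let $u_1,u_2,\dots\colon X\to(0,\infty)$ be measurable. Suppose that $Tu_n\le u_{n+k}$ for all $n$, and that $\inf_nu_n(x)=0$ for all $x$. Then $\int T1\,dm\le m(X)$.
\end{lem}

\begin{proof}
Put $h_N=\min(u_1,\dots,u_N)$ and $A_N=\{x:h_N(x)<h_k(x)\}$. Since $h_k>0$ and $h_N\downarrow0$, the sets $A_N$ increase to $X$. If $x\in A_N$, then $h_N(x)=u_j(x)$ for some $j$ with $k<j\le N$. As $h_N\le u_{j-k}$ everywhere,
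\[Th_N(x)\le Tu_{j-k}(x)\le u_j(x)=h_N(x).\]
Lemma \ref{lem:schur} with $v=1_{A_N}$ and $h=h_N$ gives $\int1_{A_N}T1_{A_N}\,dm\le m(A_N)$. Let $N\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=\liminf_nF_n^{1/n}$. If $f_k(x,y)>0$, then $F_{n+k}(x)\ge f_k(x,y)F_n(y)$ by (b), so $g(x)\ge g(y)$. By (a) we may exchange $x$ and $y$. Thus
\begin{equation}\label{eq:inv}
g(x)=g(y)\quad\text{whenever }f_k(x,y)>0.
\end{equation}

Fix $k\in\N$ and $\varepsilon>0$. On $Y=\{g<\infty\}$ define
\[f(x,y)=\frac{f_k(x,y)}{(g(x)+\varepsilon)^k},\qquad u_n=\frac{F_n}{(g+\varepsilon)^n}.\]
By \eqref{eq:inv}, the kernel $f$ is $\pi$-symmetric and carries no mass out of $Y$, so $T1=u_k$. By \eqref{eq:inv} and (b), $Tu_n\le u_{n+k}$. Each $u_n$ is positive and finite by (c), and $\inf_nu_n=0$ because $\liminf_nu_n^{1/n}=g/(g+\varepsilon)<1$. Lemma \ref{lem:min}, applied on $Y$, gives
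\begin{equation}\label{eq:key}
\int_Y\frac{F_k}{(g+\varepsilon)^k}\,dm\le m(X).
\end{equation}

It follows that $\sum_kk^{-2}F_k/(g+\varepsilon)^k$ is finite almost everywhere on $Y$. Hence $\limsup_kF_k^{1/k}\le g+\varepsilon$ almost everywhere on $Y$, and trivially off $Y$. Letting $\varepsilon\downarrow0$ along a sequence shows that $\widetilde f$ exists and equals $g$. The same limit in \eqref{eq:key} gives (i), by monotone convergence. Since $F_1>0$, (i) forces $\widetilde f>0$ almost everywhere.

Finally we prove (ii). The upper limit is at most $\|\widetilde f\|_\infty$, since (i) gives $\int F_k\,dm\le\|\widetilde f\|_\infty^k\,m(X)$. If $0<t<\|\widetilde f\|_\infty$, then $t^{-k}F_k\to\infty$ on a set of positive measure. By Fatou's lemma $t^{-k}\int F_k\,dm\to\infty$, so the lower limit is at least $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cs} (i) and (ii)}\label{sec:norm}
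Apply Theorem \ref{thm:main} with $\pi=1$ and
\begin{equation}\label{eq:kernel}
f_k(x,y)=p_{2k}(x,y)1_{\cS}(x,y),\qquad F_k(x)=p_{2k}(x,[x]_{\cS}).
\end{equation}
Condition (a) is the symmetry of $p$. Condition (b) follows from \eqref{eq:markov}, as $[y]_{\cS}=[x]_{\cS}$ when $f_k(x,y)>0$. Condition (c) holds because $1\ge F_k(x)\ge p_2(x,x)^k$ and $p_2(x,x)=\sum_yp(x,y)^2>0$. So both limits in Theorem \ref{thm:cs} exist, and $\rho(\cR/\cS,\nu)=\|\rho^{\cS}\|_\infty$. This proves (ii).

To compute the norm we use the Green function
\[G_t(x,C)=\sum_{n\ge0}t^{-n}p_n(x,C),\qquad t>0.\]

\begin{lem}\label{lem:green}
Let $C$ be a nonempty subset of one $\cS$-class, and suppose that $\rho^{\cS}(y)<t$ for all $y\in C$. Then for all $x$ in the $\cR$-class containing $C$ and all $k\in\N$,
\[0<G_t(x,C)<\infty\qquad\text{and}\qquad\sum_zp_k(x,z)G_t(z,C)\le t^kG_t(x,C).\]
\end{lem}

\begin{proof}
Positivity follows from irreducibility. The last sum equals $t^k\sum_{n\ge k}t^{-n}p_n(x,C)$, which gives the last inequality. For finiteness, treat even and odd $n$ separately. If the terms of one parity are not all zero, choose $l$ of that parity and $y\in C$ with $p_l(y,x)=p_l(x,y)>0$. For $n$ of the same parity, $l+n$ is even, and \eqref{eq:markov} gives
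\[p_n(x,C)\le p_l(y,x)^{-1}p_{l+n}(y,[y]_{\cS}).\]
Since $\rho^{\cS}(y)<t$, the sum over these $n$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cs} (i)]
Let $\xi_0(x,c)$ be $1$ if $x\in c$ and $0$ otherwise. This is a unit vector, and
\[\int p_{2n}(x,[x]_{\cS})\,d\mu(x)=\ip{\lambda_{\cS}(\nu)^{2n}\xi_0,\xi_0}\le\|\lambda_{\cS}(\nu)\|^{2n}.\]
So $\rho(\cR/\cS,\nu)\le\|\lambda_{\cS}(\nu)\|$.

Conversely, let $t>\|\rho^{\cS}\|_\infty$ and $\xi\in L^2(\cR/\cS)$. Lemma \ref{lem:green} applies to every $\cS$-class $c$. Use \eqref{eq:amgm} with $v=|\xi(\cdot,c)|$ and $h=G_t(\cdot,c)$, sum over $c\in[x]_{\cR}/\cS$, and apply mass transport as in Lemma \ref{lem:schur}. This gives
\begin{align*}
|\ip{\lambda_{\cS}(\nu)\xi,\xi}|&\le\int\sum_yp(x,y)\sum_c|\xi(x,c)|\,|\xi(y,c)|\,d\mu(x)\\
&\le\int\sum_c|\xi(x,c)|^2\sum_yp(x,y)\frac{G_t(y,c)}{G_t(x,c)}\,d\mu(x)\le t\|\xi\|^2.
\end{align*}
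As $\lambda_{\cS}(\nu)$ is self-adjoint, its norm is at most $t$. Now let $t\downarrow\|\rho^{\cS}\|_\infty=\rho(\cR/\cS,\nu)$.
\end{proof}

\subsection{Normal subrelations and the proof of Theorem \ref{thm:cs} (iii)}\label{sec:normal}

\begin{defn}\label{def:normal}
A \emph{partial endomorphism} of $\cS$ is a measurable map $\phi$ from a measurable set $\dom\phi\subseteq X$ to $X$ such that, for almost every $x\in\dom\phi$,
\[\phi(x)\in[x]_{\cR}\qquad\text{and}\qquad\phi([x]_{\cS}\cap\dom\phi)\subseteq[\phi(x)]_{\cS}.\]
The injective ones are the \emph{partial one-sided normalizers} of \cite{AFH}. They \emph{act ergodically} if every measurable set $E$ that satisfies $\phi(E\cap\dom\phi)\subseteq E$ modulo null sets, for each of them, is null or conull. The subrelation $\cS$ is \emph{normal} \cite[Theorem 2.2]{FSZ} if there are countably many partial endomorphisms $\phi_i$ with domain $X$ such that $[x]_{\cR}=\bigcup_i[\phi_i(x)]_{\cS}$ for almost every $x$.
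\end{defn}

In \cite[Section 3.3]{AFH}, constancy is reached through local co-spectral radii, a semicontinuity lemma, a reduction to lazy walks and a theorem on saturations. One more application of the Schur test replaces these steps.

\begin{prop}\label{prop:mono}
Let $\phi$ be a partial endomorphism of $\cS$. For almost every $x\in\dom\phi$ and all $z\in[x]_{\cS}$, we have $\rho^{\cS}(z)\le\rho^{\cS}(\phi(x))$.
\end{prop}

\begin{proof}
Fix a rational $t>0$. Let $E=\{x\in\dom\phi:\rho^{\cS}(\phi(x))<t\}$, and let $B$ be the union of the $\cS$-classes that meet $E$. For $x\in B$ put $C(x)=\phi([x]_{\cS}\cap E)$. This set depends only on $[x]_{\cS}$, lies in $[x]_{\cR}$, and satisfies the hypotheses of Lemma \ref{lem:green}. Define $h(x)=G_t(x,C(x))$ on $B$, and $h=1$ elsewhere. Both $B$ and $h$ are measurable, since $C(x)$ consists of the points $\phi(\gamma_ix)$ with $\gamma_ix\in[x]_{\cS}\cap E$, for a countable group $\{\gamma_i\}$ generating $\cR$.

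For $x\in B$, Lemma \ref{lem:green} gives
\[\sum_{y\in[x]_{\cS}}p_{2k}(x,y)h(y)=\sum_{y\in[x]_{\cS}}p_{2k}(x,y)G_t(y,C(x))\le t^{2k}h(x).\]
Apply Lemma \ref{lem:schur} to the kernel \eqref{eq:kernel} with $v=1_B$. Since $B$ is a union of $\cS$-classes, we obtain
\[\int_Bt^{-2k}p_{2k}(x,[x]_{\cS})\,d\mu(x)\le1\qquad\text{for all }k.\]
The integrand tends to infinity wherever $\rho^{\cS}>t$. By Fatou's lemma, $\rho^{\cS}\le t$ almost everywhere on $B$. After deleting a null set, this holds everywhere on $B$, for all rational $t$. If $\rho^{\cS}(\phi(x))<t$ then $[x]_{\cS}\subseteq B$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cs} (iii)]
Taking $\phi=\id$ in Proposition \ref{prop:mono} shows that $\rho^{\cS}$ is constant on almost every $\cS$-class. This settles the case of ergodic $\cS$.

Suppose that $\cS$ is normal. Each $y\in[x]_{\cR}$ lies in some $[\phi_i(x)]_{\cS}$, so $\rho^{\cS}(x)\le\rho^{\cS}(\phi_i(x))=\rho^{\cS}(y)$. Exchanging $x$ and $y$, we see that $\rho^{\cS}$ is constant on almost every $\cR$-class. It is thus essentially constant when $\cR$ is ergodic.

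Finally, by Proposition \ref{prop:mono}, each partial one-sided normalizer maps each set $\{\rho^{\cS}>t\}$ into itself, modulo null sets. If they act ergodically, these sets are all null or conull, and again $\rho^{\cS}$ is essentially constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $\nu$ be the image in $[\cR]$ of the step distribution, so that $\P(g_nx\in c)=p_n(x,c)$. Let $y$ be a point at which the limit in Theorem \ref{thm:cs} (ii) exists, and put $c=[y]_{\cS}$. As $p(y,y)>0$, \eqref{eq:markov} gives
\[p(y,y)\,p_{2n}(y,c)\le p_{2n+1}(y,c)\le p(y,y)^{-1}p_{2n+2}(y,c).\]
So $p_n(y,c)^{1/n}\to\rho^{\cS}(y)$ along all integers. Given $x\in\Gamma y$, choose $l$ with $p_l(x,y)>0$. For $n\ge l$,
\[p_l(x,y)\,p_{n-l}(y,c)\le p_n(x,c)\le p_l(x,y)^{-1}p_{n+l}(y,c),\]
so $p_n(x,c)^{1/n}$ has the same limit. The claims on constancy are part of Theorem \ref{thm:cs} (iii).
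\end{proof}

\begin{remark}
We have made two points in Theorem \ref{thm:cs} (iii) explicit. Let $\Gamma$ be the free group of rank two, with the simple random walk, whose spectral radius is $\sqrt3/2$ \cite{Kesten}.

First, ergodicity of $\cR$ in the normal case is assumed at the start of \cite[Section 3]{AFH}, and it is needed. For example, take the disjoint union of a free action and a fixed point of positive mass, with $\cS$ trivial.

Second, Definition \ref{def:normal} uses forward invariant sets, as does the argument for \cite[Corollary 3.16]{AFH}. The definition of ergodicity given in \cite{AFH} asks only that functions unchanged by all partial one-sided normalizers be constant. That condition is too weak, as \cite[Example 6]{AFH} itself shows. Take a free ergodic action and a set $E$ with $0<\mu(E)<1$. Let $\cS$ agree with $\cR$ on $E$ and be trivial off $E$. The restriction of any group element to $X\setminus E$ is a partial one-sided normalizer, and a function unchanged by all of these is essentially constant. However, $\rho^{\cS}=\sqrt3/2$ off $E$, while $\|\rho^{\cS}\|_\infty=1$ because
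\[\int_Ep_{2n}(x,E)\,d\mu(x)=\int p_n(x,E)^2\,d\mu(x)\ge\mu(E)^2.\]
\end{remark}

\section{Percolation and walk growth}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
Use the inclusion $\cS\le\cR$ of Section \ref{sec:translation}. If $C$ is the cluster of $g$ in the configuration $x$, then $g_n\in C$ exactly when $g_n^{-1}x\in[g^{-1}x]_{\cS}$. By symmetry, $g_n^{-1}$ and $g_n$ have the same law. For almost every $x$, Theorem \ref{thm:sub} applies to all the countably many points $y=g^{-1}x$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walks}]
On the one-vertex graph, both $w_n$ and $A$ vanish, so we may assume that $\cG$ almost surely has an edge. Give the vertices independent uniform labels. Moving the root then defines a discrete measure-preserving relation on the space of labelled rooted graphs, and each class is the vertex set of its graph \cite[Example 9.9]{AL}. Let $f_k(x,y)$ be the number of walks of length $k$ from $x$ to $y$, so that $F_k=w_k$. The hypotheses of Theorem \ref{thm:main} hold with $\pi=1$, with equality in (b). Hence $w=\lim_nw_n^{1/n}$ exists almost surely. By \eqref{eq:inv}, it does not depend on the root.

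Mass transport and the degree bound show that $A$ is bounded and self-adjoint. If $\eta$ is ergodic, then $w$ is constant. Since $\E[w_n(o)]=\ip{A^n1,1}\le\|A\|^n$, Theorem \ref{thm:main} (ii) gives $w\le\|A\|$. For $t>w$, the function $h=\sum_{n\ge0}t^{-n}w_n$ is positive and finite, and it satisfies $Ah\le th$ pointwise. Lemma \ref{lem:schur} with $f=f_1$ gives $|\ip{Av,v}|\le\ip{A|v|,|v|}\le t\|v\|^2$ for all $v\in L^2(\cM_d,\eta)$. Therefore $\|A\|\le w$.
\end{proof}

\end{document}
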